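\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\begin{document}

\title{Cooper instability under gauge fluctuations of arbitrary strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study lattice fermions whose two spin species have opposite charges under a fluctuating gauge field. For an arbitrary real gauge action, we bound the pair susceptibility from below by an integral of the equal-time spin structure factor $S(q)$, with the optimal constant. It follows that a metal with $S(q)\ge a|q|$ has at least the Cooper logarithm, whether or not it has quasiparticles. A BCS attraction $u$ of mean-field type then gives long range order, with $T_c\ge v\exp[-v/(au)-O(u^{-1/2})]$, where $v$ is the largest bare velocity along $q$. With no assumption on the normal state, every $u>0$ removes both the cusp of $S(q)$ and the Pauli susceptibility from the ground state. Contrary to an earlier claim, gauge fluctuations do not destroy the long range order of neutral pairs. The paired state has a Meissner effect at every finite gauge coupling.
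\end{abstract}

\maketitle

Gauge theories of the high $T_c$ cuprates describe a copper-oxide plane by fermions coupled to a strongly fluctuating gauge field \cite{LNW}. Scattering from the transverse part of this field destroys the quasiparticles, and the normal state is a non-Fermi liquid. To understand the pseudo-gap in such a theory, one must know whether this metal pairs and whether the pairs are coherent. If the two fermions have opposite gauge charges, the pair is neutral. Liu \cite{Liu} argued that gauge fluctuations nevertheless make the pair correlation decay exponentially with distance, although the Meissner effect survives. Other approximate treatments find that neutral pairing survives or is enhanced \cite{UL,BMN}, and a controlled renormalization group expansion supports them \cite{MMSS}. Charged pairs are a different problem \cite{TK}.

The model itself has no small parameter. In a Fermi liquid the pairing instability follows from the Cooper logarithm, which is calculated with quasiparticle propagators. In a non-Fermi liquid this calculation is not available. Pairing may then have a threshold \cite{AC}, and renormalization group classifications contain stable non-Fermi liquids \cite{KWL}. The general results closest to ours use the positivity of the fermion weight \cite{Lieb,WZ}. Zhang and Bultinck \cite{ZB} showed that the pair correlation bounds the exchange part of other bilinear correlations, as in Weingarten's inequality for mesons \cite{Wein}. This identifies the leading channel, but does not give its growth in a metal. Grossman and Berg \cite{GB} showed by a renormalization group argument that models with a positive weight have no stable Fermi liquid. Their argument assumes quasiparticles, and they explicitly left open a non-Fermi liquid with a Fermi surface.

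In this paper we treat that remaining case, for a lattice version of the model of Ref.~\cite{Liu} and for a wider class of models whose two species are related by complex conjugation. We first show that the neutral pair amplitude is positive in every gauge configuration, Eq.~(\ref{pos}), which excludes the decay found in Ref.~\cite{Liu}. We then combine positivity with spin conservation to prove our central inequality, Eq.~(\ref{main}), between the spin structure factor and the pair susceptibility. It gives the Cooper logarithm, Eq.~(\ref{log}), and a lower bound of BCS form on $T_c$, Eq.~(\ref{Tc}), from one static property of the normal state. It also gives a spin pseudo-gap with no assumption on the normal state, Eqs.~(\ref{umain}) and (\ref{pauli}). Finally we bound the Meissner kernel from below. No step uses an expansion in the gauge coupling. As in BCS theory, the attraction is of mean-field type.

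The model is defined on a periodic square lattice of $V=L^2$ sites, $L\ge3$. In an imaginary-time gauge field $A$ its Hamiltonian is
\begin{equation}
H(\tau)=\sum_{x,y}\left[h_{xy}(\tau)c^\dagger_{x\uparrow}c_{y\uparrow}
+h^*_{xy}(\tau)c^\dagger_{x\downarrow}c_{y\downarrow}\right]
-\Delta\sum_x(b_x+b_x^\dagger),
\label{H}
\end{equation}
where $b_x=c_{x\downarrow}c_{x\uparrow}$. The Hermitian nearest-neighbor matrix $h$ has the entries $h_{xx}=-\mu$, $h_{x+e_1,x}=-te^{iA_1(x,\tau)}$ and $h_{x+e_2,x}=-t'e^{iA_2(x,\tau)}$. We put $v=2t>0$ and take $T=1/\beta\le v$.

The bare gauge action enters through a probability measure $\nu$ on continuous, $\beta$-periodic link variables, invariant under translations in space and time. Nothing else is assumed about $\nu$. The field may be compact, noncompact or purely transverse, and its action may be nonlocal. We define
\begin{equation}
Z(\Delta)=\int d\nu(A)\,Z_A(\Delta),\qquad
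p(\Delta)=\frac{\ln Z(\Delta)}{\beta V},\qquad
X(\Delta)=\frac{p'(\Delta)}{\Delta},
\label{Z}
\end{equation}
where $Z_A=\Tr\,{\cal T}\exp(-\int_0^\beta H\,d\tau)$. The fermion average at fixed $A$ is written $\langle\cdots\rangle_A$. An overline denotes the average over $A$ with the full weight $Z_A\,d\nu/Z$, and $\langle\cdots\rangle$ denotes both averages. We work at $\Delta>0$. Statements at $\Delta=0$ follow by continuity when $Z(0)>0$, and $X(0)=p''(0)$ is the static pair susceptibility.

Spontaneous pairing is produced by replacing the source $\Delta$ with the reduced attraction $-(u/\beta V)\int\!\!\int d\tau d\tau'\sum_{x,y}b_x^\dagger(\tau)b_y(\tau')$ in the action. One complex Gaussian variable decouples this term exactly, and its phase is removed by particle number conservation. Thus
\begin{equation}
Z_u=\frac{\beta V}{u}\int_0^\infty d(\Delta^2)\,e^{\beta V[p(\Delta)-\Delta^2/u]}.
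\label{Zu}
\end{equation}
The saddle point is the gap equation $\Delta=u\langle b_x\rangle$, with all gauge fluctuations included. Averages in the model (\ref{Zu}) carry the subscript $u$.

We begin with the positivity of the weight, which is the spin reflection argument of Ref.~\cite{Lieb}. Represent $c_{x\uparrow}=c_x\otimes1$ and $c_{x\downarrow}=(-1)^N\otimes c_x$ with real matrices $c_x$, and conjugate the first factor by $(-1)^{N(N-1)/2}$. Then $b_x$ becomes $c_x\otimes c_x$, and the two hopping terms are complex conjugate operators on the two factors. Each term in the expansion of $Z_A$ in $\Delta$ is an integral of the squared modulus of a trace, so $Z_A\ge0$. Exchanging the factors amounts to complex conjugation. In particular, for the spin density $s_x=n_{x\uparrow}-n_{x\downarrow}$, the average $\langle s_x\rangle_A$ is purely imaginary and $\langle s_xs_y\rangle_A$ is real.

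In terms of $\Psi=(c_\uparrow,c_\downarrow^\dagger)^T$, the one-particle Hamiltonian is ${\cal H}=h\sigma_3-\Delta\sigma_1$, and $s_x=\Psi_x^\dagger\Psi_x-1$. With $M=\partial_\tau+h$ acting on antiperiodic functions, the operator in the action satisfies
\begin{equation}
D=\partial_\tau+{\cal H}=\begin{pmatrix}M&-\Delta\\-\Delta&-M^\dagger\end{pmatrix},\qquad
D^\dagger D=\begin{pmatrix}M^\dagger M+\Delta^2&0\\0&MM^\dagger+\Delta^2\end{pmatrix}.
\label{D}
\end{equation}
This structure is familiar from vector-like gauge theories \cite{VW}. It shows that $D$ is invertible, so that $Z_A>0$. The Green's function is
\begin{equation}
G=D^{-1}=\begin{pmatrix}RM^\dagger&-\Delta R\\-\Delta R'&-(RM^\dagger)^\dagger\end{pmatrix},
\qquad \|G\|\le\frac1\Delta,
\label{G}
\end{equation}
where $R=(M^\dagger M+\Delta^2)^{-1}$ and $R'=(MM^\dagger+\Delta^2)^{-1}$.

At fixed $\beta$, $L$ and $\Delta$, the kernel $G(\tau,\tau')$ is bounded uniformly in $A$. This follows from $G=G_0-G_0{\cal H}G_0+G_0{\cal H}G{\cal H}G_0$ with $G_0=\partial_\tau^{-1}$, and it allows us to differentiate under the average over $A$. The jump of $G$ at equal times is the identity, so $R$ and $R'$ have continuous kernels.

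Equation (\ref{G}) gives $\langle b_x(\tau)\rangle_A=\Delta R(x\tau,x\tau)$ and $\langle b^\dagger_x(\tau)\rangle_A=\Delta R'(x\tau,x\tau)$. For a function $f(\tau)$ supported on one site, the cross term in $\|Mf\|^2$ is $-\mu\int\partial_\tau|f|^2d\tau=0$, and $(h^2)_{xx}$ does not depend on $A$. The restrictions of $M^\dagger M+\Delta^2$ and $MM^\dagger+\Delta^2$ to one site are therefore both equal to $-\partial_\tau^2+E^2$, where $E^2=\Delta^2+\mu^2+2t^2+2t'^2$. For a positive operator, the restriction of the inverse is at least the inverse of the restriction. Together with Wick's theorem this gives, for every $A$ and all $(x,\tau)\ne(y,\tau')$,
\begin{equation}
\begin{split}
&\langle b_x\rangle_A,\ \langle b_x^\dagger\rangle_A\ \ge\ m_0(\Delta)\equiv\frac{\Delta}{2E}\tanh\frac{\beta E}{2},\\
&\langle b_x(\tau)b_y^\dagger(\tau')\rangle_A
=\langle b_x(\tau)\rangle_A\langle b_y^\dagger(\tau')\rangle_A+|G_{11}(x\tau,y\tau')|^2\ \ge\ m_0(\Delta)^2 .
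\end{split}
\label{pos}
\end{equation}

Thus no gauge fluctuation can make the pair correlation decay when the pairing field is a nonzero constant. Adjusting the field locally does not produce a phase either. If $b_x$ and $b_x^\dagger$ have arbitrary nonnegative sources, the expansion above shows that their averages are nonnegative, and iteration of the local gap equation preserves this property. The fluctuating phase in Eq.~(7) of Ref.~\cite{Liu} was obtained at a single Fermi momentum. It is absent from the full local amplitude.

We now turn to the main question, whether a weak attraction generates $\Delta$ at all. This is decided by $X$. Since $\partial_\Delta\ln Z_A=\Delta\Tr(R+R')=\Delta\Tr GG^\dagger$, we have $X=\overline{\Tr GG^\dagger}/\beta V$. Let $\tr$ and $\|\cdot\|_2$ be the trace and Hilbert--Schmidt norm over site and Nambu indices. Time translation invariance gives
\begin{equation}
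\int_0^{\beta/2}c(\tau)\,d\tau=\frac X2,\qquad
c(\tau)\equiv\frac1{2V}\,\overline{\|G(\tau,0)\|_2^2+\|G(0,\tau)\|_2^2}.
\label{c}
\end{equation}
We can therefore choose $\tau_1\in[\beta/4,\beta/2]$ such that $c(\tau_1)\le2TX$.

For a lattice momentum $q$ along $e_1$, let $e_q$ be multiplication by $e^{iqx_1}$, and put $s_q=\sum_xe^{iqx_1}s_x$ and $\hat q=2\sin(|q|/2)$. The spin correlation function is $S(q,\tau)=V^{-1}\langle s_{-q}(\tau)s_q(0)\rangle$. Its equal-time value $S(q)$ is real and even. Because $\langle s_x\rangle_A$ is imaginary, Wick's theorem gives, for $0<\tau<\beta$,
\begin{equation}
\begin{split}
S(q,\tau)&=\Pi(q,\tau)-\frac1V\,\overline{\langle s_q(\tau)\rangle_A^*\,\langle s_q(0)\rangle_A},\\
\Pi(q,\tau-\tau')&=-\frac1V\,\overline{\tr\,e_q^\dagger\,G(\tau,\tau')\,e_q\,G(\tau',\tau)}.
\end{split}
\label{Pi}
\end{equation}
Hence $\Pi-S$ is a positive definite function of $\tau$. In particular $S(q)\le\Pi(q,0^+)$.

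Away from equal times, $\partial_\tau G(\tau,\tau')=-{\cal H}(\tau)G(\tau,\tau')$ and $\partial_{\tau'}G(\tau,\tau')=G(\tau,\tau'){\cal H}(\tau')$. So $\partial_\tau$ replaces $e_q^\dagger$ in $\Pi$ by $[{\cal H}(\tau),e_q^\dagger]$, and $\partial_{\tau'}$ replaces $e_q$ by $[{\cal H}(\tau'),e_q]$. This is spin conservation. Since $\|[{\cal H},e_q]\|\le v\hat q$, we have
\begin{equation}
|\Pi(q,\tau)|\le c(\tau),\qquad |\partial_\tau\Pi(q,\tau)|\le v\hat q\,c(\tau).
\label{first}
\end{equation}
It follows that $\Pi(0,\tau)=\Pi_0$ is a constant, with $|\Pi_0|\le2TX$.

To obtain a logarithm, the contributions of all length scales must be added without counting any part of $c(\tau)$ twice. We do this with a lattice decomposition into right and left movers. Write the hopping along $e_1$ as $-t\sum_n(U_n+U_n^\dagger)$, where $U_n$ carries the column $x_1=n$ to the column $n+1$. Let $I_n$ be the projector on these two columns, and define
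\begin{equation}
P_n^\pm(\tau)=\tfrac12\left[I_n\pm i\sigma_3(U_n-U_n^\dagger)\right]\ge0,
\qquad \sum_{n}(P_n^++P_n^-)=2.
\label{P}
\end{equation}
For $0<q<\pi$ put $\Omega=v\sin q$. Direct calculation gives
\[
2\cos(q/2)\,e_{\pm q}=\sum_ne^{\pm iq(n+1/2)}I_n,\qquad
[h,e_{\pm q}]=\pm it\hat q\sum_ne^{\pm iq(n+1/2)}(U_n-U_n^\dagger),
\]
and therefore
\begin{equation}
\Omega e_{\pm q}+[{\cal H},e_{\pm q}]=v\hat q\sum_ne^{\pm iq(n+1/2)}P_n^\pm .
\label{vertex}
\end{equation}

On functions of $\tau-\tau'$ we have $(\partial_\tau-\Omega)^2=(\Omega-\partial_\tau)(\Omega+\partial_{\tau'})$. This operator replaces the two vertices of $\Pi$ by the vertex (\ref{vertex}) and its adjoint:
\begin{equation}
\begin{split}
(\partial_\tau-\Omega)^2\,\Pi(\pm q,\tau)&=v^2\hat q^2\sum_re^{\mp iqr}\,C_{\pm\pm}(r,\tau),\\
C_{\alpha\alpha'}(r,\tau)&=-\frac1V\sum_n\overline{\tr\,P^\alpha_{n+r}(\tau)\,G(\tau,0)\,P_n^{\alpha'}(0)\,G(0,\tau)},
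\end{split}
\label{C}
\end{equation}
where $-L/2<r\le L/2$. For positive $P$ and $P'$,
\[
2\,|\tr PGP'G'|\le\|P^{1/2}GP'^{1/2}\|_2^2+\|P'^{1/2}G'P^{1/2}\|_2^2 .
\]
Summing with Eq.~(\ref{P}), we find
\begin{equation}
\sum_{r,\alpha,\alpha'}|C_{\alpha\alpha'}(r,\tau)|\le4c(\tau),\qquad
\sum_{r,\alpha,\alpha'}C_{\alpha\alpha'}(r,\tau)=4\Pi_0 .
\label{sum}
\end{equation}

Choose a continuous, piecewise smooth window $w(q)$ on $q>0$, with $0\le w\le1$ and $|qw'(q)|\le\eta$, which vanishes outside $[q_1,q_0]$, where $0<q_1<q_0\le1$. The quantity to be bounded is
\begin{equation}
{\cal I}[w]=\frac{2\pi}L\sum_{q>0}w(q)\,\frac{S(q)}{\hat q^2}.
\label{I}
\end{equation}
Apply the identity $y(0)=\int_0^{\tau_1}\tau y''d\tau+y(\tau_1)-\tau_1y'(\tau_1)$ to $y=e^{-\Omega\tau}\Pi(\pm q,\tau)/\hat q^2$. By Eq.~(\ref{first}), the last two terms have total modulus at most
\[
e^{-\Omega\tau_1}(1+\Omega\tau_1+v\hat q\tau_1)\,\frac{c(\tau_1)}{\hat q^2}\le\frac{3TX}{q^2}.
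\]
Here we used $v\hat q\le1.14\,\Omega$ and $\hat q^2\ge0.9q^2$ for $q\le1$, and $e^{-x}(1+2.14x)\le1.3$. Averaging over the two signs and summing over $q$ gives
\begin{equation}
{\cal I}[w]\le\frac v2\,{\rm Re}\int_0^{\tau_1}d\tau\sum_r\left(kC_{++}+k^*C_{--}\right)
+3TX\left(\frac1{q_1}+\frac{2\pi}{Lq_1^2}\right),
\label{I2}
\end{equation}
where, with $\xi=v\tau$,
\[
k(r,\tau)=\frac{2\pi\xi}L\sum_{q>0}w(q)\,e^{-\xi\sin q-iqr}.
\]

We estimate $k$ by three replacements, each uniform in $r$ and $\xi$. First we replace the sum by an integral. The function $\xi w(q)e^{-\xi\sin q}$ has a $q$-derivative bounded uniformly in $\xi$, because $q\ge q_1$. By Poisson summation, the error is at most the sum of the moduli of its Fourier transform at integers $|n|\ge L/2$. By the Schwarz inequality and Parseval's identity, this sum is $O(L^{-1/2})$, with a constant depending only on $w$. Next we replace $\sin q$ by $q$, at a cost of at most $q_0/\sin q_0-1\le q_0^2/5$. Last we replace $w(q)$ on all of $q>0$ by the constant $w_\tau\equiv w(1/\xi)$. Since $|w(q)-w_\tau|\le\eta|\ln(q\xi)|$, this costs at most $\eta\int_0^\infty|\ln x|e^{-x}dx\le3\eta/2$.

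After these replacements $k$ has become $w_\tau\xi/(\xi+ir)$. Now $2\xi/(\xi+ir)-1=(\xi-ir)/(\xi+ir)$ has modulus one. Consequently
\begin{equation}
2k=w_\tau+z,\qquad |z|\le1+3\eta+q_0^2+O(L^{-1/2}).
\label{z}
\end{equation}
The second relation in Eq.~(\ref{sum}) turns the integrand of Eq.~(\ref{I2}), including its factor $v/2$, into
\[
\frac v4\sum_r\left[zC_{++}+z^*C_{--}-w_\tau(C_{+-}+C_{-+})\right]+v\,w_\tau\Pi_0 .
\]
The first relation in Eq.~(\ref{sum}) bounds the first term by $v\,c(\tau)$ times the bound on $|z|$, and Eq.~(\ref{c}) performs the integral over $\tau$. The second term vanishes for $\tau>1/vq_1$, so it contributes at most $2TX/q_1$. We have proved
\begin{equation}
{\cal I}[w]\le\frac v2\,(1+\epsilon)\,X,\qquad
\epsilon=3\eta+q_0^2+\frac{10\,T}{vq_1}+O(L^{-1/2}).
\label{main}
\end{equation}
This is our central result. It holds for every $\nu$, $\mu$, $t'$ and $\Delta$ and every $T\le v$, and the constant in the last term depends only on $w$.

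Its first consequence is the Cooper logarithm. A Fermi surface shows itself in equal-time correlations by a cusp $S(q)\simeq a|q|$, which is the origin of the $\ell\ln\ell$ fluctuations in a region of size $\ell$ \cite{GK,CC}. For free fermions $a=N_0\langle|v_1|\rangle_{\rm FS}$, where $N_0$ is the density of states per spin. The cusp does not require quasiparticles, and the small-$q$ density response is known to keep its Fermi liquid form at two-loop order in a transverse gauge field \cite{KFWL}. We take the cusp as the definition of a metal. Precisely, let $\Lambda=\ln(v/T)\ge16$, $q_0=e^{-\sqrt\Lambda}$ and $q_1=(T/v)e^{\sqrt\Lambda}$, and suppose that the normal state satisfies
\begin{equation}
\liminf_{\Delta\to0}\ \liminf_{L\to\infty}\ \min_{q_1\le q\le q_0}\frac{S(q)}{q}\ \ge\ a>0 .
\label{metal}
\end{equation}
Take $w$ to be a trapezoid of height one in $\ln q$, with ramps of length $\sqrt\Lambda$. Then $\int w\,dq/q=\Lambda-3\sqrt\Lambda$, and $\epsilon\le4/\sqrt\Lambda$ as $L\to\infty$. Equation (\ref{main}) gives
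\begin{equation}
\liminf_{\Delta\to0}\ \liminf_{L\to\infty}X\ \ge\ \frac{2a}{v}\left(\Lambda-7\sqrt\Lambda\right).
\label{log}
\end{equation}
If the cusp is assumed at $\Delta=0$ instead, the same bound holds for $X(0)$. Gauge fluctuations may make the pair susceptibility of a metal diverge faster than $\ln(1/T)$, but they cannot make it diverge more slowly.

The second consequence is long range order. Suppose that the left side of Eq.~(\ref{log}) exceeds $2/u$. Then there are $\kappa,\Delta_*>0$ such that $\liminf_LX\ge2/u+2\kappa$ for $0<\Delta\le\Delta_*$. Since $p'=\Delta X\ge0$, Fatou's lemma gives, for $0<\delta<\Delta_*$,
\[
\liminf_{L\to\infty}\,[p(\Delta_*)-p(\delta)]\ge(1/u+\kappa)(\Delta_*^2-\delta^2).
\]
Compare the ranges $[0,\delta^2]$ and $[\Delta_*^2,\Delta_*^2+\delta^2]$ of $\Delta^2$ in Eq.~(\ref{Zu}). As $p$ is increasing, the probability of the first range is at most
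\[
\exp\left\{-\beta V\left[p(\Delta_*)-p(\delta)-(\Delta_*^2+\delta^2)/u\right]\right\}.
\]
This tends to zero if $(2/u+\kappa)\delta^2<\kappa\Delta_*^2$. The function $m_0$ is increasing, so Eq.~(\ref{pos}) yields
\begin{equation}
\liminf_{L\to\infty}\ \min_{x\ne y}\ \langle b_xb_y^\dagger\rangle_u\ \ge\ m_0(\delta)^2>0 .
\label{LRO}
\end{equation}

The model is therefore ordered at every temperature at which Eq.~(\ref{metal}) holds and $\Lambda-7\sqrt\Lambda>v/(au)$. If the normal state keeps a cusp of size $a$ at low temperature, then for small $u$
\begin{equation}
T_c\ \ge\ v\exp\left[-\frac{v}{au}-O(u^{-1/2})\right].
\label{Tc}
\end{equation}
The gauge action enters only through $a$. For strong attraction the hypothesis (\ref{metal}) can be dropped. Equation (\ref{pos}) gives $X\ge E^{-1}\tanh(\beta E/2)$, so Eq.~(\ref{LRO}) holds for every $\nu$ when $u\tanh(\beta E_0/2)>2E_0$, where $E_0^2=\mu^2+2t^2+2t'^2$. For weak attraction some hypothesis is necessary, because a static flux can open a band gap at the Fermi level and keep $X$ bounded.

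The constant $v/2$ in Eq.~(\ref{main}) cannot be lowered. For $A=0$ and $t'=\mu=0$ one has $a\to1/\pi$ and $X(0)=(2/\pi v)\Lambda+O(1)$ as $T\to0$. Equation (\ref{log}) is then an asymptotic equality, and Eq.~(\ref{Tc}) has the exact BCS exponent $\pi v/u$. For a general free band, Eq.~(\ref{log}) recovers the fraction $\langle|v_1|\rangle_{\rm FS}/v$ of the exact coefficient $2N_0$.

The third consequence needs no assumption on the normal state. Since $X=2\,\partial p/\partial(\Delta^2)$, an integration by parts in Eq.~(\ref{Zu}) gives $\langle X\rangle_u=(2/u)[1-Z(0)/Z_u]\le2/u$. Equation (\ref{main}) is linear in $S$ and $X$, and $\epsilon$ does not depend on $\Delta$. The structure factor of the model with attraction therefore obeys
\begin{equation}
\frac{2\pi}L\sum_{q>0}w(q)\,\frac{S_u(q)}{\hat q^2}\ \le\ \frac vu\,(1+\epsilon).
\label{umain}
\end{equation}
Let $\beta,L\to\infty$, and then $q_1\to0$ with $\eta=1$. The right side stays below $5v/u$, whereas a cusp would make the left side diverge. So for no $u>0$ can the ground state be a metal in the above sense.

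The Pauli susceptibility is excluded as well, including the case of slow spin relaxation, which need not give a cusp. Extend $S(q,\tau)$ periodically and define $\chi(q,\omega)=2\,{\rm Re}\int_0^\infty e^{-\omega\tau}S(q,\tau)d\tau$. Consider any sequence with $\beta,L\to\infty$ and $X\le X_*<\infty$. Along a subsequence, the measures $c(\tau)d\tau$ on $[0,\beta/2]$ converge vaguely to a finite measure $\rho$ on $[0,\infty)$.

Because $\Pi-S$ is positive definite, replacing $S$ by $\Pi$ can only increase $\chi$. Equations (\ref{c}) and (\ref{first}) give $|\Pi(q,\tau)|\le(2T+v\hat q/2)X_*$ for $\tau\le\beta/2$. Use this bound for $\tau<\tau_0$, with $\tau_0$ fixed, and use $|\Pi|\le c$ for larger $\tau$. The range $\tau>\beta/2$ contributes $O(e^{-\omega\beta/2})$. Hence, for every $\omega>0$, the upper limit of $\chi(q,\omega)$ along the subsequence is at most $\tau_0v\hat qX_*+2\rho([\tau_0,\infty))$. Letting $q\to0$ and then $\tau_0\to\infty$, we obtain
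\begin{equation}
\chi_P\equiv\limsup_{q\to0}\ \limsup_{\omega\to0}\ \limsup_{\beta,L\to\infty}\ \chi(q,\omega)\ \le\ 0 .
\label{pauli}
\end{equation}

The same proof applies to the model (\ref{Zu}), with $c$ and $\Pi$ averaged over $\Delta$ and $X_*=2/u$. Its ground state has no positive Pauli susceptibility for any $u>0$. Moreover, the proof of Eq.~(\ref{LRO}) is unchanged when $\beta\to\infty$ together with $L$. If ground-state order is absent for some $u>0$, then $X$ stays bounded along a sequence with $\beta,L\to\infty$ and $\Delta\to0$. We thus have an alternative for every gauge action. Either the ground state is ordered for all $u>0$, or the model without attraction already has a limiting ground state with neither a cusp nor a Pauli susceptibility.

The proof of Eq.~(\ref{main}) used few properties of $h(\tau)$. It must be Hermitian, bounded, continuous and stationary, and it may connect only equal or adjacent columns, with $\|U_n\|\le1$. The results (\ref{main})--(\ref{pauli}) therefore hold in any dimension and with several orbitals. They cover non-Abelian gauge fields, and bounded nematic or phonon fields on sites and bonds. In these cases one replaces $m_0$ by $\Delta R_0(0)$, with $R_0$ defined below.

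If the fermions are electrons, it remains to examine the Meissner effect. As in Ref.~\cite{Liu}, we calculate it in the model (\ref{H}) at fixed $\Delta>0$. A static electromagnetic potential $\lambda f(x)$ along $e_1$ shifts $A_1$ by $+\lambda f$ in the upper block of ${\cal H}$ and by $-\lambda f$ in the lower block. For the transverse profile $f=\sqrt2\cos qx_2$, with $0<q<\pi$, the London kernel is $K(q)=-\partial_\lambda^2p|_{\lambda=0}$.

We compare this with a shift by $+\lambda f$ in both blocks, for which we write $Q[f]=-\overline{\partial_\lambda^2\ln Z_A}/\beta V$. With $j=\partial_\lambda h$, the first-order vertices of the two shifts are $j$ and $j\sigma_3$, and their second-order vertices are equal. By Eq.~(\ref{G}), $\Tr(Gj)^2-\Tr(Gj\sigma_3)^2=4\Delta^2\Tr RjR'j$. For the electromagnetic shift $\partial_\lambda\ln Z_A$ is imaginary, so its fluctuation with $A$ can only increase $K$. Hence
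\begin{equation}
K(q)\ \ge\ Q[f]+\frac{4\Delta^2}{\beta V}\,\overline{\Tr RjR'j}.
\label{K1}
\end{equation}

The first term is $O(q^2)$. Indeed, for $f=\sqrt2\cos qx_i$ it has the form $Q_0+\sum_rY(r)\cos qr_i$. Here $Q_0$ is a constant, $Y(r)=T\,\overline{\Tr Gj_r\sigma_3Gj_0\sigma_3}$, and $j_r$ is the current on the bond $(r,r+e_1)$. For $i=1$ the profile is a lattice gradient, and $Q[f]=0$ by gauge invariance. It is therefore enough to bound $\sum_r|Y(r)|\,|1-e^{iqr_i}|^2$ for $i=1,2$.

Put $\gamma(r)=\int_0^\beta d\tau\,\overline{\|G(r\tau,00)\|_2^2}$. Then $|Y(r)|\le(t^2/2)\sum[\gamma(x-y)+\gamma(y-x)]$, where $x$ and $y$ run over the ends of the two bonds. We have $\sum_r\gamma(r)=X$, and the identity $[G,e^{iqx_i}]=-G[{\cal H},e^{iqx_i}]G$ gives
\[
\sum_r\gamma(r)\,|1-e^{iqr_i}|^2\le4\max(t^2,t'^2)\,\frac{q^2X}{\Delta^2}.
\]
Finally, $X$ is bounded uniformly in $\beta$, $L$ and $\nu$ at fixed $\Delta$. This holds because $M^\dagger M$ and $MM^\dagger$ are bounded below both by $0$ and by $-\frac12\partial_\tau^2-\sup\|h\|^2$. So $Q[f]=O(q^2)$ uniformly.

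For the second term of Eq.~(\ref{K1}), let $W=\sup\|h\|+\Delta$. Then $R,R'\ge R_0\equiv\frac12(-\partial_\tau^2+W^2)^{-1}$, whose kernel is $R_0(\tau)=\sinh[W(\beta/2-\tau)]/[4W\cosh(\beta W/2)]$ for $0\le\tau\le\beta$. Thus $\Tr RjR'j\ge\Tr R_0jR_0j$, and
\begin{equation}
K(q)\ \ge\ 8t^2\Delta^2\int_0^\beta R_0(\tau)^2\,\phi(\tau)\,d\tau-O(q^2),
\qquad \phi(\tau)=\overline{\cos[A_1(x,\tau)-A_1(x,0)]}.
\label{K2}
\end{equation}

Suppose that the gauge field has a Hamiltonian with electric energy $(g^2/2)\sum{\cal E}^2$, possibly restricted to transverse modes, and any real potential energy. Then $\phi(\tau)=\phi(\beta-\tau)$ is an average of $e^{-\varepsilon\tau}$ over a spectral probability measure. The mean of $\varepsilon$ is $\frac12\langle[e^{iA_1},[H_{\rm tot},e^{-iA_1}]]\rangle\le g^2/2$, so Jensen's inequality gives $\phi(\tau)\ge e^{-g^2\tau/2}$. The London kernel is therefore strictly positive at small $q$, uniformly in $L$. As $T\to0$ the bound becomes
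\begin{equation}
K(q)\ \ge\ \frac{2t^2\Delta^2}{W^2(4W+g^2)}-O(q^2).
\label{K3}
\end{equation}
This confirms the Meissner effect found in Ref.~\cite{Liu}, at every finite $g$, and Eq.~(\ref{pos}) shows that long range order accompanies it.

These results restrict the use of this model for the pseudo-gap region. With a mean-field attraction, a gauge field under which the pair is neutral cannot turn the superconductor into a state of incoherent pairs. A suppression of long-wavelength spin fluctuations at low temperature, on the other hand, is unavoidable for every $u>0$.

The results also have definite limits. Equation (\ref{metal}) is a hypothesis on the normal state, and we have not derived it for a particular fluctuating gauge action. We have not proved order at $u=0$, or for a short range attraction, where ordinary phase fluctuations remove the order in two dimensions at $T>0$. The proofs concern on-site pairs and spatial gauge fields. They do not apply to the charged spinon pairs of the single-layer slave boson theory.

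In summary, we have proved an optimal inequality between the spin structure factor and the pair susceptibility of oppositely charged fermions, for gauge fluctuations of any strength. Every metal of this type has at least the Cooper logarithm, even without quasiparticles, and an arbitrarily weak mean-field attraction orders it at a temperature bounded below by a formula of BCS type. The gauge fluctuations destroy neither the long range order of the neutral pairs nor their Meissner effect.

\end{document}
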